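\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aspan}{span}
\allowdisplaybreaks

\begin{document}
\title[The MAP for free spaces over all subsets of $\R^N$]{The norms on $\R^N$ for which every Lipschitz-free space has the metric approximation property}
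\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite-dimensional normed space. We prove that the Lipschitz-free space $\free{M}$ has the metric approximation property for every $M\subseteq X$ if and only if $X$ is Euclidean or $\dim X\le 3$. This settles a question of Godefroy and of Perneck\'a and Smith. For a general norm, the bounded approximation constant of $\free{M}$ is at most the largest relative projection constant of a subspace of $X$, and it admits no bound independent of the dimension.
\end{abstract}

\subjclass[2020]{Primary 46B20, 46B28}
\maketitle

\section{Introduction and main results}\label{s:intro}

Let $M$ be a metric space with a base point. The real Lipschitz functions on $M$ that vanish at the base point form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant $\Lip(f)$. The evaluations $\delta(x)$, $x\in M$, span a dense subspace of a predual of $\Lip_0(M)$, called the {\em Lipschitz-free space} $\free{M}$. Every Lipschitz map from $M$ to a Banach space that vanishes at the base point has the form $T\circ\delta$, where $T$ is a linear operator whose norm is the Lipschitz constant of the map. The space $\free{M}$ is unchanged if we complete $M$ or move the base point, and it contains the free spaces over subsets of $M$ isometrically. See \cite{gk} for these facts.

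A Banach space has the {\em $\lambda$-bounded approximation property} ($\lambda$-BAP) if its identity operator is a limit, uniformly on compact sets, of finite-rank operators of norm at most $\lambda$. The case $\lambda=1$ is the {\em metric approximation property} (MAP). Godefroy and Kalton \cite{gk} showed that $\free{\R^N}$ has the MAP for any norm on $\R^N$. On the other hand, the BAP can fail for free spaces over compact metric spaces \cite{go} and, according to a recent preprint \cite{oai}, over uniformly discrete ones.

Now let $M\subseteq\R^N$. Lancien and Perneck\'a \cite{lp} proved that $\free{M}$ has the $C\sqrt N$-BAP for the Euclidean norm, and hence the $CN$-BAP for any norm. Perneck\'a and Smith \cite[Theorem 1.1]{ps} obtained the MAP, for any norm, when $M$ is compact and, for each $\ep>0$, some neighbourhood of $M$ is sent into $M$ by a $(1+\ep)$-Lipschitz map that moves points by at most $\ep$. The MAP is also known for closed $C^1$-submanifolds, by work of Smith and Talimdjioski \cite{st}, and for closed purely $1$-unrectifiable sets, as a consequence of \cite{agpp}. Whether it holds for all $M$ was asked in \cite{ps} and by Godefroy \cite[Problem 6.4]{g}. Baudier and Lancien \cite[Problem 12]{bl} ask whether the $\lambda$-BAP holds with a universal $\lambda$.

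We answer both questions. Our main result identifies exactly the norms for which the hypotheses on $M$ in \cite[Theorem 1.1]{ps} can be removed. A norm is {\em Euclidean} if it comes from an inner product.

\begin{thm}\label{thm:main}
For a finite-dimensional real normed space $X$, the following are equivalent.
\begin{enumerate}
\item $\free{M}$ has the MAP for every non-empty $M\subseteq X$.
\item $\free{M}$ has the MAP for every non-empty compact $M\subseteq X$.
\item $X$ is Euclidean or $\dim X\le3$.
\end{enumerate}
\end{thm}

Let $p(X)$ be the least number such that every subspace of $X$ is the range of a projection of norm at most $p(X)$. By John's theorem, $p(X)\le\sqrt{\dim X}$.

\begin{thm}\label{thm:bap}
If $X$ is finite-dimensional and $M\subseteq X$, then $\free{M}$ has the $p(X)$-BAP.
\end{thm}

\begin{thm}\label{thm:unbounded}
For every $\lambda\ge1$, there is a compact subset $M$ of a finite-dimensional normed space such that $\free{M}$ fails the $\lambda$-BAP.
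\end{thm}

The sets constructed for Theorem \ref{thm:main} have a simple form.

\begin{cor}\label{cor}
Every Banach space of dimension at least $4$ that is not isometric to a Hilbert space contains a compact set $M$, the union of a parallelogram and a countable set, such that $\free{M}$ has the BAP but not the MAP.
\end{cor}

Theorem \ref{thm:main} may be compared with a result of C\'uth and Kalenda \cite{ck}: for separable $X$, the space $\free{X}$ is $1$-complemented in its bidual if and only if $X$ is a Hilbert space or $\dim X\le2$. Planes that are not $1$-complemented play a role there, and in \cite{st}, where they are used to show that a smooth surface need not satisfy the hypothesis of \cite{ps}. They are our starting point too, but they obstruct the MAP only when a fourth dimension is available.

Section \ref{s:frameworks} contains the geometric construction behind the negative results. Section \ref{s:prep} prepares for the positive results, which rely on the differentiability theory of Alberti and Marchese \cite{am}. Theorems \ref{thm:main} and \ref{thm:bap} and Corollary \ref{cor} are proved in Section \ref{s:proof}, and Theorem \ref{thm:unbounded} in Section \ref{s:unbounded}. We write $\n{\cdot}$ for the given norm, $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $B(x,\rho)$ for a closed Euclidean ball. A map has {\em finite rank} if its range spans a finite-dimensional space.

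We do not determine the rate at which the best constant grows with the dimension, and we leave open the case of subsets of an infinite-dimensional Hilbert space.

\section{Labelled frameworks}\label{s:frameworks}

Our counterexamples consist of layers converging to a flat set. An approximating operator of finite rank must reproduce a late layer using only earlier ones. We prevent this by decorating the layers with patterns that agree on very sparse sets. The first lemma supplies the patterns. It uses concatenated Reed--Solomon codes, in the spirit of the hierarchical tilings of \cite{drs}.

\begin{lem}\label{l:labels}
Let $2\le k\le d$, regard $\R^k$ as a subspace of $\R^d$, and let $\eta,r_0>0$. There are a finite set $\A$ and, for $n\ge1$, constants $C_n$, integers $R_n\ge1$ and $R_n\Z^k$-periodic maps $c_n:\Z^k\to\A$ with the following property. Given $m\ne n$, there is a smooth $\chi:\R^k\times\R^d\to[0,1]$ with $|D\chi|\le C_n$ such that
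\begin{enumerate}
\item $\chi=0$ within distance $r_0$ of every $(z,z')$ satisfying $c_m(z)=c_n(z')$;
\item for every quadratic form $q$ on $\R^k\times\R^d$ with $\n{D^2q}\le1$, there is a smooth $(R_m\Z^k\times R_n\Z^k)$-periodic function $\psi$ with
\[
|D\psi|\le C_n\qquad\text{and}\qquad\n{D^2\psi+(1-\chi)D^2q}\le\eta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_0$ be a large power of $2$, and set $D_{j+1}=D_j^2$, $\rho_0=1$, $\rho_{j+1}=D_j\rho_j$ and $R_n=2\rho_n$. A {\em $j$-cell} is a cube $\rho_j(z+[0,1)^k)$, $z\in\Z^k$. Index the positions of the $j$-cells inside a $(j+1)$-cell by the field $\mathbb F_j$ with $D_j^k$ elements, and put $\A_j=\mathbb F_j^2\cup\{*\}$. As $\#\A_{j+1}=(\#\mathbb F_j)^4+1$, we can assign distinct polynomials $P_a$ over $\mathbb F_j$, of degree at most $4$, to the elements $a\in\A_{j+1}$.

In the $n$-th labelling, every $n$-cell has label $*$, and if a $(j+1)$-cell has label $a$, then its subcell in position $u$ has label $(u,P_a(u))$. Let $c_n(z)\in\A:=\A_0$ be the label of the $0$-cell containing $z$.

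Fix $m\ne n$ and let $\nu=\min\{m,n\}$. A product $Q\times Q'$ of $j$-cells, $j\le\nu$, is {\em matched} if the label of $Q$ in the $m$-th labelling equals that of $Q'$ in the $n$-th. No product of $\nu$-cells is matched, because exactly one of its labels is $*$. An unmatched product of $(j+1)$-cells contains at most four matched products of $j$-cells, because distinct polynomials $P_a$ agree at no more than four points. For $j<\nu$, let $Z_j$ be the set of centres of the matched products of $j$-cells whose parent is unmatched. Every $(z,z')$ as in (1) lies within $k\rho_j$ of $Z_j$ for some $j<\nu$. Using the parities of the coordinates of the parent, and the lexicographic order within it, split $Z_j$ into $4^{k+1}$ classes. Each class is $\rho_{j+1}$-separated and invariant under $R_m\Z^k\times R_n\Z^k$.

Take a smooth $[0,1]$-valued function $\omega_j$ of $\log|w|$, equal to $1$ for $|w|\le(r_0+k)\rho_j$ and to $0$ for $|w|\ge\rho_{j+1}/2$, such that
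\[
|w||D\omega_j(w)|+|w|^2\n{D^2\omega_j(w)}\le\eta_j:=C/\log D_j .
\]
Starting from $\phi=q$, perform the following replacement for each class $Z$ of each $Z_j$ in turn:
\[
\phi\;\longmapsto\;\phi-\sum_{w\in Z}\omega_j(\cdot-w)(\phi-T_w\phi),
\]
where $T_w\phi$ is the first-order Taylor polynomial at $w$. The summands have disjoint open supports. So the replacement multiplies $D^2\phi$ by $1-\sum_{w\in Z}\omega_j(\cdot-w)\in[0,1]$, up to an error of at most $2\eta_j\sup\n{D^2\phi}$, and changes $D\phi$ by at most $C\rho_{j+1}\sup\n{D^2\phi}$. Since $\sum_j\eta_j=2\eta_0$, for large $D_0$ we have $\n{D^2\phi}\le2$ throughout, and the errors total at most $\eta$. Let $\chi$ be the product of the multipliers, and let $\psi=\phi-q$ for the final $\phi$. Each correction depends only on $D^2\phi$, so $\psi$ is periodic. Only levels $j<n$ occur, which gives $C_n$.
\end{proof}

For the rest of this section, $X$ is a non-Euclidean space of dimension $4$.

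\begin{lem}\label{l:geometry}
There are subspaces $V\subseteq Y\subseteq X$ with $\dim V=2$, a vector $e\notin V$, a projection $\Pi$ of $X$ onto $Y$, non-zero vectors $y_1,\dots,y_r\in Y$ with $r\ge3$, and norm-one functionals $\phi_a\in Y^*$ with $\phi_a(y_a)=\n{y_a}$, such that the following hold, where $W=V+\R e$.
\begin{enumerate}
\item[(G1)] For every non-zero $d\in Y$, there is $v\in V$ with $\n{v+d}<\n v$.
\item[(G2)] $\n{\Pi|_W}\le1$ and $\n{\phi_a\Pi|_W}<1$ for all $a$.
\item[(G3)] Up to a factor, $y_1+\dots+y_r=0$ is the only linear relation among the $y_a$.
\item[(G4)] The cone $\mathcal N_a=\{y\in Y:|\phi_a(y)|=\n y\}$ is Lebesgue null in $Y$, and it meets $\aspan\{y_1,\dots,y_r\}$ in $\R y_a$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness of the sphere of $Y$, condition (G1) is stable under small perturbations of $V$.

Suppose first that some plane $V$ satisfies (G1) with $Y=X$. Let $\Pi$ be the identity. If the unit ball has at least five pairs of exposed points, we perturb $V$ and choose $W$ so that $W$ misses five pairs. A minimal dependent set of representatives, suitably rescaled, gives the $y_a$, and we let the $\phi_a$ be exposing functionals. Otherwise $X=\ell_1^4$, by Straszewicz's theorem. We arrange that $W$ misses the basis vectors $e_i$, and change their signs so that $W$ is the kernel of a functional with positive coefficients. Then take the vectors $e_1+e_2$, $e_3+e_4$, $-e_1-e_3$, $-e_2-e_4$, and the functionals having the same coordinates.

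Suppose now that no plane satisfies (G1) with $Y=X$. We claim that some $3$-dimensional subspace $Y$ is neither Euclidean nor isometric to $\ell_1^3$. Take a non-Euclidean one, $Y_0$, and suppose that $Y_0=\ell_1^3$. The points $0$, $e_2-e_1$, $e_3-e_1$ are at mutual distance $2$ and span a non-Euclidean plane $V_0$. The closed unit balls of $X$ about these points intersect in a compact convex set that meets $Y_0$ only in $-e_1$. This set misses $V_0$, so it misses some hyperplane $Y\supseteq V_0$. In $\ell_1^3$, three pairwise intersecting balls have a common point. Thus $Y$ is as claimed.

By Kakutani's theorem \cite{k}, some plane $V\subseteq Y$ is not the range of a norm-one projection on $Y$, and this is (G1). The ball of $Y$ has at least four pairs of exposed points. We perturb $V$ to miss four of them, and choose $y_a$, $\phi_a$ as before. By assumption, there is a non-zero $e\in X$ with $\n{v+e}\ge\n v$ for all $v\in V$, and $e\notin Y$ by (G1). The projection $\Pi$ onto $Y$ along $e$ maps $W$ contractively onto $V$, which gives (G2).
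\end{proof}

We borrow some language from the rigidity theory of frameworks; see \cite{kp} for the setting of normed spaces. For $y\in Y\setminus\{0\}$, choose a norm-one $J(y)\in Y^*$ with $J(y)(y)=\n y$ and $J(-y)=-J(y)$. The map $J$ is continuous at the smooth points of the norm, and almost every point is smooth.

\begin{defn}
A {\em bar} is a triple $b=(p_b,p_b',\xi_b)$, where $p_b\ne p'_b$ are points of $Y$, called its {\em ends}, and $\xi_b\in Y^*$ satisfies $\xi_b(p_b'-p_b)=\n{\xi_b}\,|b|$, with $|b|:=\n{p_b'-p_b}$. We write $\partial b:Y\to Y^*$ for the function equal to $\xi_b$ at $p_b'$, to $-\xi_b$ at $p_b$, and to $0$ elsewhere. Numbers $a_b$ attached to a locally finite family of bars form a {\em flow} if $\sum_{p_b=p}a_b=\sum_{p_b'=p}a_b$ for every $p$.
\end{defn}

Condition (G1) allows us to put any given bars into equilibrium by adding further bars in general position.

\begin{lem}\label{l:stress}
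Let $\Lambda$ be a lattice spanning $V$ and let $\mathcal N\subseteq Y$ be a null set. Let $\B_t^0$, $t\in\A$, be finitely many finite families of bars, and let $A$ be the set of all their ends. There are a finite set $S\subseteq Y$ and finite families of bars $\B_t\supseteq\B_t^0$ such that
\begin{enumerate}
\item each end of a bar of $\B_t$ is an end of a bar of $\B^0_t$ or lies in $S+\Lambda$;
\item $p-p'+v\notin\mathcal N$ whenever $p\in S$, $p'\in(S\setminus\{p\})\cup A$ and $v\in\Lambda$;
\item $\sigma=\sum_{b\in\B_t}\partial b$ is independent of $t$ and sums to zero on each coset of $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R>0$ and $d\in Y\setminus\{0\}$. Scaling (G1), we find $v\in\Lambda$ and $s>0$ with $\n{v+sd}<\n v-2R$. Then $J(y+v)(d')<0$ whenever $\n y\le R$ and $d'$ is near $d$. By compactness, there is a finite set $\Lambda_R\subseteq\Lambda$ such that
\begin{equation}\label{eq:span}
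\{J(y+v):v\in\Lambda_R\}\text{ positively spans }Y^*\text{ whenever }\n y\le R.
\end{equation}

Enlarge $\mathcal N$ so that it is symmetric and contains $0$ and the non-smooth points. Call a finite set $S$ {\em admissible} if it satisfies (2) and, for each $a\in A$, the functionals $J(p-a)$, $p\in S$, positively span $Y^*$. For large $R$, almost every small perturbation of $\Lambda_R$ is admissible. A {\em flex} of $S$ is a map $u:S\to Y$ with $J(p-p')(u(p)-u(p'))=0$ for all distinct $p,p'\in S$. Choose an admissible $S$ whose space of flexes has the least possible dimension.

Let $b=(a_1,a_2,\xi)$ be one of the given bars and let $u$ be a flex of $S$. We claim that $u$ extends to $a_1,a_2$ so that
\begin{equation}\label{eq:flex}
J(p-a_i)(u(p)-u(a_i))=0\quad(p\in S,\ i=1,2),\qquad\xi(u(a_2)-u(a_1))=0 .
\end{equation}
For almost every $(a_1',a_2')$ near $(a_1,a_2)$, the set $S'=S\cup\{a_1',a_2'\}$ is admissible and the $J(p-a_i')$, $p\in S$, span $Y^*$. So restriction of flexes from $S'$ to $S$ is injective, and by minimality it is surjective. Extend $u$ to $S'$ and let $a_i'\to a_i$. By continuity of $J$, the vectors $u(a_i')$ converge to the unique solutions $u(a_i)$ of the first equations in \eqref{eq:flex}. Put $d=u(a_2)-u(a_1)$. We may assume that $\n\xi=1$ and that $a_2'-a_1'=a_2-a_1+sd+o(s)$, where $s\to0$. Monotonicity of norming functionals gives
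\[
(J(a_2'-a_1')-\xi)(sd+o(s))\ge0,
\]
while $J(a_2'-a_1')(d)\to0$. Using both signs of $s$, we obtain $\xi(d)=0$, as claimed.

By positive spanning, we can add to $b$ bars of the form $(a_i,p,\alpha J(p-a_i))$, with $p\in S$ and $\alpha>0$, so that the sum $\tau$ of their functions $\partial$, including $\partial b$, vanishes at $a_1$ and $a_2$. By \eqref{eq:flex}, $\sum_{p\in S}\tau(p)(u(p))=0$ for every flex $u$. Hence $\tau$ is a linear combination of the functions $\tau_{pp'}=\partial(p,p',J(p'-p))$, $p,p'\in S$.

Do this for every $b\in\B_t^0$. Then add bars between points of $S$ so that the total becomes $\beta\sum_{\{p,p'\}}\tau_{pp'}$, with one large $\beta$ for all $t$. Finally, for each pair $\{p,p'\}$, use \eqref{eq:span} to write $-J(p'-p)=\sum_v\alpha_vJ(p'+v-p)$ with finitely many $v\in\Lambda$ and $\alpha_v>0$, and add the bars $(p,p'+v,\beta\alpha_vJ(p'+v-p))$. This gives (3).
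\end{proof}

The next proposition is the main result of the section. It provides frameworks in equilibrium whose functionals, when regarded as Lipschitz functions on any {\em other} framework, can be made uniformly cheaper without disturbing the equilibrium.

\begin{prop}\label{p:webs}
There are a lattice $\Lambda$ spanning $V$, a finite set $\Sigma\subseteq Y$, numbers $E,\gamma>0$, integers $R_n\ge1$ and $R_n\Lambda$-invariant sets $P_n\subseteq\Sigma+\Lambda$, $n\ge1$, with the following property. For $m\ge1$ and $z\in\Lambda$ there is a finite family $\B_m(z)$ of bars with ends in $P_m\cap(\Sigma+z)$, and for $b\in\B_m(z)$ there are $w_b>0$ and functions $g_b^n:P_n\to\R$, $n\ne m$, such that:
\begin{enumerate}
\item[(W1)] Each $\B_m(z)$ is the translate by $z$ of one of finitely many families. Adding $v\in R_m\Lambda$ to $z$ translates the bars by $v$ and leaves $w_b$ and $g_b^n$ unchanged.
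\item[(W2)] $\sum_{b\in\B_m(z)}\partial b=\sigma(\cdot-z)$, for a fixed $\sigma$ that sums to zero on each coset of $\Lambda$.
\item[(W3)] For $y\in P_n$, the numbers $g_b^n(y)$, $b\in\bigcup_z\B_m(z)$, form a flow. The sum of $g_b^n(y)(p_b'-p_b)$ over one period of $z$ is zero.
\item[(W4)] $g_b^n$ is $R_n\Lambda$-periodic and bounded by a constant depending only on $n$. Moreover, $\Lip(\xi_b|_{P_n}+g_b^n)\le w_b$ and $\n{\xi_b\Pi|_W}\le w_b$.
\item[(W5)] $\sum_{b\in\B_m(z)}\n{\xi_b}|b|=E$ and $\sum_{b\in\B_m(z)}w_b|b|\le(1-\gamma)E$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: polygons.} For $t\in[2,3]$, let $\Gamma_t$ be the vertex set of the closed polygon with successive sides
\[
(1+t)y_1,\quad(1+t^{-1})y_2,\quad y_3,\ \dots,\ y_r,\quad-ty_1,\quad-t^{-1}y_2,
\]
placed so that its third side runs from $0$ to $y_3$. A side parallel to $y_a$ has {\em colour} $a$.

We claim that if the difference of two vertices lies in $\mathcal N_a$, then they are the ends of a side of colour $a$; in particular, the vertices are distinct. The sum of the sides along an arc is $\sum\alpha_iy_i$, where $\alpha_1\in\{0,1,1+t,-t\}$, $\alpha_2\in\{0,1,1+t^{-1},-t^{-1}\}$ and $\alpha_i\in\{0,1\}$ for $i\ge3$. If it lies in $\mathcal N_a$, then the $\alpha_i$, $i\neq a$, are equal, by (G3) and (G4). As $r\ge3$, their common value is $0$ or $1$. So the arc or its complement contains only sides of colour $a$. Adjacent sides have different colours, and the claim follows.

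For $s,t\in[2,3]$, put
\[
\kappa=\kappa(t,s)=\frac{s/t+t/s-2}{r+2s+2/s}\in[0,\tfrac16],
\]
which vanishes only if $s=t$. Define $h_{ts}:\Gamma_s\to\R$ by $h_{ts}(0)=0$ and by letting its increment along a side $\alpha y_a$ be $\alpha$ times a {\em slope}, the successive slopes being
\[
-\kappa,\quad-\kappa,\quad-2-\kappa,\quad-\kappa,\ \dots,\ -\kappa,\quad\kappa-t^{-1},\quad\kappa-t.
\]
The increments sum to zero by the choice of $\kappa$. Slopes of colour $1$ lie in $[-t^{-1},0]$, and those of colour $2$ lie in $[-t,0]$. Attach to the successive sides of $\Gamma_t$ the numbers $\beta=0,0,-2,0,\dots,0,1,1$, whose sum is zero. For a side $\alpha y_a$ of $\Gamma_t$ and any slope $\varsigma$ of $h_{ts}$ of colour $a$, we then have
\begin{equation}\label{eq:slopes}
\alpha\varsigma\le\beta,\qquad\text{and}\qquad\alpha\varsigma=\beta-\kappa(t,s)\ \text{ if }a=3.
\end{equation}

{\em Step 2: the frameworks.} By (G1), there is $v\in V$ with $\n{v-y_3}<\n v$. If $v_1=jv$ with $j$ large, then $\n{v_1-y_3-jy_3}<\n{v_1-y_3}$, so $\ell=J(v_1-y_3)$ satisfies $\ell(y_3)>0$. Choose $v_1$ in this way, and then $v_2\in V$, so that all non-zero vectors of the lattice $\Lambda=\Z v_1+\Z v_2$ are very long. Since $\n{\phi_a|_V}<1$, this ensures that $z+\Gamma_t-\Gamma_s$ misses $\mathcal N:=\bigcup_a\mathcal N_a$ for all $z\in\Lambda\setminus\{0\}$ and $s,t\in[2,3]$.

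Identify $Y$ with $\R^d$ so that $v_1,v_2$ are the first two basis vectors. Apply Lemma \ref{l:labels} with $k=2$, $r_0=1+|y_3|$ and a small $\eta$, specified in Step 3, and identify $\A$ with a subset of $[2,3]$. For $t\in\A$, let $\B_t^0$ consist of the bars $(y_3,v_1,\ell)$ and $(0,v_2,0)$, together with the oriented sides of $\Gamma_t$, where the side $\alpha y_a$ carries the functional $\operatorname{sgn}(\alpha)\phi_a$. Apply Lemma \ref{l:stress}. Let $\Sigma$ consist of $S$ and all ends of bars of the $\B_t$, let $\B_m(z)$ be the translate of $\B_{c_m(z)}$ by $z$, and set
\[
P_n=(S+\Lambda)\cup\bigcup_{z\in\Lambda}(z+\Gamma_{c_n(z)}).
\]
This union is disjoint. We have (W2), and the first part of (W5) with $E=\sum_p\sigma(p)(p)$.

By construction, two distinct points of $P_n$ whose difference lies in $\mathcal N_a$ are the ends of a side of colour $a$ of one of the polygons. All differences lie in the discrete set $\Sigma-\Sigma+\Lambda$, and long ones are almost parallel to $V$. So there is $c>0$, independent of $n$, such that
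\begin{equation}\label{eq:slack}
|\phi_a(y'-y)|\le(1-c)\n{y'-y}\quad\text{for all other pairs }y,y'\in P_n.
\end{equation}

{\em Step 3: the perturbation.} Fix $m\ne n$. After a normalization, Lemma \ref{l:labels} gives a function $\psi$ for the form $q(x,y)=x_2\ell(y)$. For $z\in\Lambda$ and $y\in Y$, put
\[
H_z(y)=\psi(z,y)-\psi(z-v_2,y),\qquad K_z(y)=\psi(z-v_1,y)-\psi(z,y).
\]
With $\chi_z(y)=\int_0^1\chi(z-sv_2,y)\dd s\in[0,1]$, we have
\begin{equation}\label{eq:H}
\n{DH_z+(1-\chi_z)\ell}\le C_0\eta\qquad\text{and}\qquad\n{DK_z}\le C_0\eta,
\end{equation}
where $C_0$ depends only on $\ell$ and the identification of $Y$ with $\R^d$. We choose $\eta$ so that
\[
C_0\eta(\n{y_3}+\n{v_1-y_3}+\n{v_2})\le\tfrac12\ell(y_3).
\]
For $t\in\A$, let $h_t^n:P_n\to\R$ equal $h_{t,c_n(z')}(\cdot-z')$ on each polygon $z'+\Gamma_{c_n(z')}$, and $0$ on $S+\Lambda$. Choose $L$ so that $L\kappa(t,s)\ge\ell(y_3)$ for all distinct $s,t\in\A$, and let $\ep>0$ be small. For $b\in\B_m(z)$ and $t=c_m(z)$, define $g_b^n$ and $w_b$ as follows.
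\[
\begin{array}{l|l|l}
b\text{ is the translate of}&g_b^n&w_b\\ \hline
\text{the third side of }\Gamma_t&\ep(Lh_t^n+H_z)&1+\ep(L\beta-\ell(y_3))/|b|+\ep C_0\eta\\
\text{another side of }\Gamma_t&\ep Lh^n_t&1+\ep L\beta/|b|\\
(y_3,v_1,\ell)&\ep H_z&1+\ep C_0\eta\\
(0,v_2,0)&\ep K_z&\ep C_0\eta\\
\text{any other bar}&0&\n{\xi_b}
\end{array}
\]
Now (W1) is clear. The numbers $\beta$ sum to zero, so (W5) holds with $\gamma E=\frac12\ep\ell(y_3)$. The terms $h_t^n$ circulate around closed polygons, and $H_z-H_{z-v_1}+K_z-K_{z-v_2}=0$. Also, the sums of $H_z$ and of $K_z$ over a period vanish. This proves (W3).

In (W4), periodicity and boundedness come from Lemma \ref{l:labels}, and the last inequality follows from (G2) when $\ep$ is small. The Lipschitz estimate in the last three rows follows from \eqref{eq:H}.

Let $b$ be the translate of a side $\alpha y_a$. The functions $g_b^n/\ep$ are uniformly Lipschitz. So, by \eqref{eq:slack}, if $\ep$ is small enough (independently of $m$, $n$ and $z$), we need only consider the ends $y,y'$ of a side of colour $a$ of some $z'+\Gamma_s$, $s=c_n(z')$, ordered so that $\xi_b(y'-y)>0$. For these,
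\[
\frac{h_t^n(y')-h_t^n(y)}{\n{y'-y}}=\frac{\alpha\varsigma}{|b|},
\]
where $\varsigma$ is the slope on that side. If $a\neq3$, then \eqref{eq:slopes} finishes the proof. If $a=3$, then \eqref{eq:H} gives $H_z(y')-H_z(y)\le C_0\eta|b|$. When $s\ne t$, this suffices by \eqref{eq:slopes} and the choice of $L$. When $s=t$, we have $\chi_z=0$ on $[y,y']$ by Lemma \ref{l:labels}(1), so in fact $H_z(y')-H_z(y)\le-\ell(y_3)+C_0\eta|b|$, as required.
\end{proof}

\section{Preparatory lemmas}\label{s:prep}

We turn to the positive results. In this section, $X=(\R^N,\n\cdot)$ and $M\subseteq X$ is compact. We set $\lambda=1$ if $N=3$, and $\lambda=p(X)$ otherwise. The letter $C$ denotes constants depending only on $X$.

The first lemma lets us work with one measure at a time, and only at small scales. For a Lipschitz map $\Phi:M\to\free M$, put
\[
\lip\Phi(x)=\inf_{\rho>0}\Lip(\Phi|_{M\cap B(x,\rho)}).
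\]
This is upper semicontinuous in $x$ and convex in $\Phi$.

\begin{lem}\label{l:criterion}
Suppose that there is $L$ such that, for every Borel probability measure $\mu$ on $M$ and every $\ep>0$, some $L$-Lipschitz map $\Phi:M\to\free M$ of finite rank satisfies $\n{\Phi-\delta}_\infty\le\ep$ and $\int\lip\Phi\dd\mu\le\lambda+\ep$. Then $\free M$ has the $\lambda$-BAP.
\end{lem}

\begin{proof}
Fix $\ep,s>0$. Let $\mathcal C$ be the convex set of $L$-Lipschitz maps $\Phi$ of finite rank with $\n{\Phi-\delta}_\infty\le s$, and let $\mathcal U$ be the convex set of $u\in C(M)$ such that $u\ge\lip\Phi$ for some $\Phi\in\mathcal C$. Suppose that $\mathcal U$ misses the open set $\{u:\max u<\lambda+\ep\}$. Separation gives a probability measure $\mu$ with $\int u\dd\mu\ge\lambda+\ep$ on $\mathcal U$. By upper semicontinuity, $\int\lip\Phi\dd\mu\ge\lambda+\ep$ on $\mathcal C$, contrary to the hypothesis.

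So some $\Phi\in\mathcal C$ has $\lip\Phi<\lambda+\ep$ everywhere. By compactness, there is $r>0$ such that
\[
\n{\Phi(x)-\Phi(y)}\le(\lambda+\ep)\n{x-y}\quad\text{unless}\quad r<\n{x-y}<2s/\ep .
\]
Choose $j$ such maps in succession, with $s$ decreasing so quickly that their exceptional intervals are disjoint. Their average is $(\lambda+\ep+L/j)$-Lipschitz and is uniformly as close to $\delta$ as we wish. Subtracting its value at the base point, linearizing and rescaling, we obtain the required operators.
\end{proof}

Fix a Borel probability measure $\mu$ on $M$. We use the following properties of its {\em decomposability bundle}; see \cite[Theorems 1.1, 5.10 and 6.4, and Proposition 2.9]{am}.

\begin{thm}[Alberti and Marchese]\label{thm:am}
There is a Borel map $x\mapsto V(x)$ into the subspaces of $\R^N$ with the following properties.
\begin{enumerate}
\item If $f:\R^N\to\R$ is Lipschitz then, for $\mu$-a.e.\ $x$, there is $df(x)\in V(x)^*$ with $f(x+w)=f(x)+df(x)w+o(|w|)$ as $w\to0$ in $V(x)$.
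\item For $\mu$-a.e.\ $x$ and every $v\in V(x)$, there is a finite $\R^N$-valued measure $\tau$ with $\dv\tau=0$ and $|\tau-v\mu|(B(x,\rho))=o(\mu(B(x,\rho)))$ as $\rho\to0$.
\item If $\tau$ and $\dv\tau$ are finite measures, then the density of the $\mu$-absolutely continuous part of $\tau$ lies in $V(x)$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{thm}

Applying (1) to $\dist(\cdot,M)$ shows that, for $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:tangent}
\dist(x+w,M)=o(|w|)\quad\text{as }w\to0\text{ in }V(x).
\end{equation}
We always extend $f\in\Lip_0(M)$ to $X$ without increasing its Lipschitz constant. By \eqref{eq:tangent}, $df$ does not depend on the extension, so it is linear in $f$.

Let $Q(x)$ be the orthogonal projection onto $V(x)^\perp$. The next lemma says that derivatives across the bundle can be altered at will. It is a variant of the Lusin-type theorem of De Masi and Marchese \cite{dm}, and we prove it by a duality argument of the kind used in \cite{bcj}.

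\begin{lem}\label{l:G}
Given $\ep>0$, there is a smooth $G:X\to X$ with $\n G_\infty\le\ep$, $\Lip(G)\le C$ and $\int\n{DG-Q}\dd\mu\le\ep$.
\end{lem}

\begin{proof}
It suffices to show that each row $h$ of $Q$ lies in the $L_1(\mu)$-closure of the convex set $\{\nabla g:g\in C_c^\infty,\ |g|\le\ep,\ |\nabla g|\le1\}$. Otherwise, there is a bounded vector field $u$ such that $\int u\cdot h\dd\mu$ exceeds the supremum $s$ of $\int u\cdot\nabla g\dd\mu$ over this set. By the Hahn--Banach and Riesz theorems, there are finite measures $\tau$ and $\nu$, with $\tau$ of mass at most $s$, such that
\[
\int u\cdot\nabla g\dd\mu=\int\nabla g\cdot\mathrm d\tau+\int g\dd\nu\qquad(g\in C_c^\infty).
\]
Theorem \ref{thm:am}(3) applies to $u\mu-\tau$. Hence $\int u\cdot h\dd\mu=\int\frac{\mathrm d\tau}{\mathrm d\mu}\cdot h\dd\mu\le s$, a contradiction.
\end{proof}

If $N=3$, call $x\in M$ {\em flat} if $\dim V(x)=2$ and $\dist(y-x,V(x))=o(|y-x|)$ as $y\to x$ in $M$. The flat points form a Borel set $M_\flat$. If $N\ne3$, put $M_\flat=\varnothing$. Off $M_\flat$, the derivative can be extended linearly to all directions.

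\begin{lem}\label{l:gradient}
There is a linear operator $\mathcal D:\Lip_0(M)\to L_\infty(\mu;X^*)$, of norm at most $\lambda$, such that $\mathcal Df(x)|_{V(x)}=df(x)$ for $\mu$-a.e.\ $x\notin M_\flat$.
\end{lem}

\begin{proof}
Put $\mathcal Df=0$ on $M_\flat$. Unless $N=3$ and $\dim V(x)=2$, compose $df(x)$ with a Borel choice of projection onto $V(x)$ of norm at most $\lambda$.

At the remaining points, $V(x)$ is a hyperplane and $x$ is not flat. Using a countable dense subset of $M$, choose Borel maps $c(x)\in(0,1]$ and $p_j(x)\in M\setminus\{x\}$ with $p_j\to x$ and $\dist(p_j-x,V(x))\ge c(x)\n{p_j-x}$. Let $\mathcal D_jf(x)\in X^*$ extend $df(x)$ and send $p_j-x$ to $f(p_j)-f(x)$. Then $\n{\mathcal D_jf(x)}\le C\Lip(f)/c(x)$.

Let $\Lip(f)\le1$, $R>1$ and $w\in V(x)$. If $\n w\le R\n{p_j-x}$, then
\[
|\mathcal D_jf(x)(p_j-x-w)|=|f(p_j)-f(x+w)|+o(\n{p_j-x})\le(1+o(1))\n{p_j-x-w},
\]
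uniformly in $w$. Otherwise, the left-hand side is at most $\n{p_j-x}+\n w\le\frac{R+1}{R-1}\n{p_j-x-w}$. Hence $\limsup_j\n{\mathcal D_jf(x)}\le1$ almost everywhere. On each set $\{2^{-i-1}<c\le2^{-i}\}$, let $\mathcal Df$ be the weak$^*$ limit of $\mathcal D_jf$ along a fixed free ultrafilter. Fatou's lemma gives the norm bound.
\end{proof}

At flat points we shall collapse a small part of the tangent plane. Collapsing small planar sets is a theme of \cite{acp}, but we need a contraction for an arbitrary norm. Inequality \eqref{eq:det} below is a form of one due to De Philippis and Pigati \cite{dp}; we include a short proof.

\begin{lem}\label{l:collapse}
Let $V$ be a normed plane. There is $C_V$ such that, for every bounded open $U\subseteq V$, some $1$-Lipschitz map $g:V\to V$ satisfies $\n{g-I}_\infty\le C_V|U|^{1/2}$ and $\det Dg=0$ a.e.\ on $U$.
\end{lem}

\begin{proof}
Use coordinates given by an Auerbach basis. Let $\mathcal K$ be the closed convex cone generated by the matrices $(\xi_iv_j)_{ij}$, where $\xi\in V^*$, $v\in V$ and $\xi(v)=\n\xi\n v$. The coordinate projections have norm one, so the matrices in $\mathcal K$ have non-negative diagonal entries. They also have non-negative determinant, because the Cauchy--Binet formula gives
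\[
\det\Big(\sum_k\xi_i^kv_j^k\Big)=\sum_{k<l}\big(\xi^k(v^k)\xi^l(v^l)-\xi^k(v^l)\xi^l(v^k)\big)\ge0 .
\]

Let $\sigma$ be a smooth, compactly supported matrix field with $\sigma_{11},\sigma_{22}\ge0$, and write $\dv\sigma=(f_1,f_2)$, where $f_i=\partial_1\sigma_{i1}+\partial_2\sigma_{i2}$. Let $I_j$ denote integration from $-\infty$ in $x_j$, and put $u=I_2\sigma_{11}$ and $w=I_1\sigma_{22}$. Then $0\le u\le\int\sigma_{11}\dd x_2\le\n{f_1}_1$ and, likewise, $0\le w\le\n{f_2}_1$. Since $\sigma_{12}=I_2f_1-\partial_1u$ and $\sigma_{21}=I_1f_2-\partial_2w$, integration by parts yields
\begin{equation}\label{eq:det}
\int\det\sigma=-\int uf_2-\int wf_1-\int(I_2f_1)(I_1f_2)\le3\n{f_1}_1\n{f_2}_1 .
\end{equation}

Let $O$ be bounded and open. Consider the convex set of fields $\sigma=\sigma_0+mI$, where $\sigma_0$ is smooth, compactly supported and $\mathcal K$-valued, and $m\in C_c^\infty(O)$ is a probability density. As $\det\sigma\ge m^2$, \eqref{eq:det} and the Cauchy--Schwarz inequality give $\n{f_1}_1+\n{f_2}_1\ge|O|^{-1/2}$. By separation in $L_1$, there is a vector field $a$ with $\n a_\infty\le2|O|^{1/2}$ and $-\int a\cdot\dv\sigma\ge1$ for all such $\sigma$. Taking $\sigma_0=0$, and then $\sigma_0$ large, we see that, as distributions,
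\[
\dv a\ge1\text{ on }O,\qquad\xi(Da\,v)\ge0\ \text{ whenever }\xi(v)=\n\xi\n v .
\]
After mollifying, $a$ is smooth with bounded derivative, and the first inequality holds near any prescribed compact $F\subseteq O$. By the second, $I+ta$ does not decrease distances for $t>0$. So, for small $t$, the map $\phi_t=(I+ta)^{-1}$ is $1$-Lipschitz, $\n{\phi_t-I}_\infty\le2t|O|^{1/2}$, and $0<\det D\phi_t\le1-t/2$ on $F$.

Let $U_0\subseteq U$ be compact and put $j(g)=\int_{U_0}|\det Dg|$. By the Arzel\`a--Ascoli theorem and the weak$^*$ continuity of Jacobians, the functional
\[
\Theta(g)=\n{g-I}_\infty+20\,j(g)^{1/2}
\]
has a minimizer among the $1$-Lipschitz maps $g:V\to V$. Suppose that $j=j(g)>0$. By the area formula, $F=g(U_0)$ has a neighbourhood $O$ with $|O|\le4j$. Then $\Theta(\phi_t\circ g)\le\Theta(g)+4tj^{1/2}-5tj^{1/2}$, which is impossible. Thus $j(g)=0$ and $\n{g-I}_\infty\le\Theta(I)\le20|U|^{1/2}$. Finally, let $U_0$ exhaust $U$ and pass to a limit.
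\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:bap}}\label{s:proof}

We keep the notation of Section \ref{s:prep}, and begin by constructing a good approximation on one small ball.

\begin{prop}\label{p:local}
Let $0<\theta<\frac1{10}$. For $\mu$-a.e.\ $x$ and all sufficiently small $\rho$, writing $B=B(x,\rho)$ and $B'=B(x,(1-4\theta)\rho)$, there is $\Phi_B:M\to\free M$ of finite rank with
\[
\Lip(\Phi_B)\le C,\qquad\n{\Phi_B-\delta}_\infty\le C\theta\rho,\qquad\int_{B'}\lip\Phi_B\dd\mu\le(\lambda+C\theta)\mu(B).
\]
\end{prop}

\begin{proof}
We may assume that $x$ satisfies \eqref{eq:tangent} and Theorem \ref{thm:am}(2), and that it is a $\mu$-Lebesgue point of $Q$ and of the indicator function of $M_\flat$. Put $V=V(x)$ and $r=\theta\rho$. Asymptotic notation refers to $\rho\to0$, with $x$ and $\theta$ fixed, and is uniform over $f\in\Lip_0(M)$ with $\Lip(f)\le1$.

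By \cite{jls}, a $1$-Lipschitz map from a subset of $X$ into a Banach space extends to a $C$-Lipschitz map on $X$. Extend the restriction of $\delta$ to a fine finite net of $M$, with values in its span, and mollify. This gives a smooth map $\Delta:X\to\free M$ of finite rank with
\begin{equation}\label{eq:Delta}
\Lip(\Delta)\le C\qquad\text{and}\qquad\n{\Delta-\delta}\le\rho^2\ \text{ on }M.
\end{equation}
Let $k_1$ be a smooth probability density supported in the Euclidean unit ball of $V$, and let $k$ be its rescaling to radius $r$. Define
\[
\Delta_r(y)=\int_Vk(w)\Delta(y+w)\dd w,\qquad A(y)=D\Delta_r(y)|_V,
\]
with $\Delta_r=\Delta$ if $V=\{0\}$. Then $A(y)v=-\int_V\partial_vk(w)\Delta(y+w)\dd w$, so $\Lip(A)\le C/r$.

\medskip
{\em Case 1: $x\notin M_\flat$.} Let $w\in V$, and let $h$ be a Lipschitz function such that $h(\cdot+sw)$ is supported in the interior of $B$ for $0\le s\le1$. Then
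\begin{equation}\label{eq:invariance}
\Big|\int(h(y+w)-h(y))\dd\mu(y)\Big|\le\Lip(h)\,|w|\,o(\mu(B)),
\end{equation}
uniformly in $h$ and $w$. Indeed, we may assume that $h$ is smooth. The integral then equals $\int_0^1\!\int\nabla h(y+sw)\cdot\mathrm d(w\mu-\tau)(y)\dd s$, where $\tau$ is given by Theorem \ref{thm:am}(2) and is chosen linearly in $w$.

Take smooth functions $\phi_i\ge0$, with $\sum\phi_i\le1$ and $\sum\phi_i=1$ on $B'$, each supported in a ball of radius $\theta r$ that meets $B'$. We obtain them by rescaling one finite family, independent of $\rho$. Put $\zeta_i(y)=\int_Vk(w)\phi_i(y-w)\dd w$ and $m_i=\int\phi_i\dd\mu$. By \eqref{eq:invariance}, $\int\zeta_i\dd\mu=m_i+o(\mu(B))$.

Let $v\in V$ be a unit vector and $g=\langle\Delta-\Delta(x),f\rangle$. Applying \eqref{eq:invariance} to $\phi_i(\cdot-w)g$, and then using \eqref{eq:Delta}, we obtain
\begin{align*}
\int\phi_i\langle Av,f\rangle\dd\mu&=-\int_V\partial_vk(w)\int\phi_i(y)g(y+w)\dd\mu(y)\dd w\\
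&=-\int g\,\partial_v\zeta_i\dd\mu+o(\mu(B))=-\int(f-f(x))\,\partial_v\zeta_i\dd\mu+o(\mu(B)).
\end{align*}
Next apply \eqref{eq:invariance} to $\zeta_i(f-f(x))$ and $w=tv$, divide by $t$, and let $t\to0$. For a.e.\ $y\notin M_\flat$,
\[
\limsup_{t\to0}\Big|\frac{f(y+tv)-f(y)}t-\mathcal Df(y)v\Big|\le C|Q(y)v|.
\]
Both $\int_B|Q(y)v|\dd\mu$ and $\mu(B\cap M_\flat)$ are $o(\mu(B))$. Therefore
\[
\int\phi_i\langle Av,f\rangle\dd\mu=\int\zeta_i(y)\,\mathcal Df(y)v\dd\mu(y)+o(\mu(B)).
\]
The last integral makes sense for all $v\in X$, and defines an operator $X\to\free M^{**}$ of norm at most $\lambda\int\zeta_i\dd\mu$. So $\int\phi_iA\dd\mu$ extends to an operator $X\to\free M^{**}$ of norm at most $\lambda m_i+o(\mu(B))$. By local reflexivity and rescaling, there is $L_i:X\to\free M$ with $\n{L_i}\le\lambda$ and
\[
\Big\|m_iL_i|_V-\int\phi_iA\dd\mu\Big\|=o(\mu(B)).
\]
The oscillation of $A$ on the support of $\phi_i$ is at most $C\theta$. Hence $L=\sum\phi_iL_i$ satisfies $\n{L(y)}\le\lambda$ and, for small $\rho$,
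\[
\int_{B'}\n{L(y)|_V-A(y)}\dd\mu(y)\le C\theta\mu(B).
\]

Take $G$ from Lemma \ref{l:G} and define
\[
\Phi_B(y)=\Delta_r(y)+(L(y)-D\Delta_r(y))G(y).
\]
The field $L-D\Delta_r$ is bounded by $C$ and has bounded derivative. If $\ep$ in Lemma \ref{l:G} is small enough, then the first two assertions hold, and $D\Phi_B$ is within $\theta\mu(B)$ of
\[
D\Delta_r+(L-D\Delta_r)Q=L+(D\Delta_r-L)(I-Q)
\]
in $L_1(\mu|_B)$. At $y$, this operator has norm at most $\lambda+C\n{L(y)|_V-A(y)}+C\n{Q(y)-Q(x)}$. Since $\lip\Phi_B\le\n{D\Phi_B}$, the third assertion follows.

\medskip
{\em Case 2: $x\in M_\flat$.} By the theorems of Lusin and Egorov, we may assume that $x$ is a $\mu$-density point of a compact set $K\subseteq M_\flat$ on which $V(\cdot)$ is continuous and the limit defining flatness is uniform. Translate $x$ to $0$ and use orthogonal coordinates $(p,t)\in V\times\R$.

By \eqref{eq:tangent} and \eqref{eq:Delta}, $\langle\Delta,f\rangle-f=o(\rho)$ on any disc $V\cap B(0,C\rho)$. Thus $\n{A(y)}\le1+o(1)$ on any such disc, and $\Delta_r$ is $(1+\theta)$-Lipschitz there. We shall map a neighbourhood of $K\cap B'$ in $M$ almost contractively into $V$.

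For small $\rho$, we have $|t-t'|\le\theta^2|p-p'|$ whenever $(p,t)\in K\cap B$ and $(p',t')\in M\cap B$. So $K\cap B$ lies in the graph of a $\theta^2$-Lipschitz function $\gamma$ on $(V,|\cdot|)$. Let $d(p)$ be the Euclidean distance from $p$ to the projection of $K\cap B$ in $V$, and let $0<s<\rho$. The map $S(p,t)=(p,t-\gamma(p))$ is $(1+C\theta)$-Lipschitz, and it sends $M'=\{(p,t)\in M\cap B:d(p)<s\}$ into
\[
Z=\{(p,h):d(p)<s,\ |h|\le2\theta^2d(p)\}.
\]
The area of $U=\{0<d<3s\}$ tends to $0$ with $s$. Fix $s$ so small that the map $g$ of Lemma \ref{l:collapse} has $\n{g-I}_\infty\le\theta\rho$. For a.e.\ $p\in U$, the contraction $Dg(p)$ has rank at most one. By the Hahn--Banach theorem, there is $b(p)\in V$ such that
\begin{equation}\label{eq:rankone}
(v,h)\longmapsto Dg(p)v+hb(p)\quad\text{has norm at most $1$ on }X.
\end{equation}
We take $b(p)$ of least Euclidean norm, so that $b$ is measurable and $|b|\le C$. Put $g_a(p)=\int_Vk_1(w)g(p+aw)\dd w$, define $b_a$ likewise, and set
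\[
R(p,h)=g_a(p)+hb_a(p),\qquad\text{where }a=\theta d(p),
\]
with $R(p,0)=g(p)$ when $d(p)=0$. On $Z$, we have $\n{R(p,h)-g(p)}\le C\theta d(p)$.

We claim that $R$ is $(1+C\theta)$-Lipschitz on $Z$. It is locally Lipschitz on the open set $\Omega=\{0<d(p)<2s,\ |h|<8\theta^2d(p)\}$. There $|\partial_ag_a|\le C$, the derivatives of $b_a(p)$ in $p$ and $a$ are bounded by $C/a$, and $|h|/a\le8\theta$. So $DR$ is within $C\theta$ of an average of the operators \eqref{eq:rankone}, and $\n{DR}\le1+C\theta$ a.e.\ on $\Omega$. Now let $(p,h),(p',h')\in Z$. If $|p-p'|<d(p)/2$, then the segment between them lies in $\Omega$ and we are done. Otherwise $d(p),d(p')\le3|p-p'|$, whence
\[
\n{R(p,h)-R(p',h')}\le\n{p-p'}+C\theta|p-p'|\qquad\text{and}\qquad|h-h'|\le12\theta^2|p-p'|.
\]
This proves the claim.

Thus $\Psi=R\circ S:M'\to V$ is $(1+C\theta)$-Lipschitz and moves points by at most $C\theta\rho$. Extending $\Psi-I$ coordinatewise and truncating, we extend $\Psi$ to a $C$-Lipschitz map $X\to X$ with $\n{\Psi-I}_\infty\le C\theta\rho$. Put $\Phi_B=\Delta_r\circ\Psi$. As $M'$ is a neighbourhood of $K\cap B'$ in $M$, we have $\lip\Phi_B\le1+C\theta$ on $K\cap B'$. Since $\mu(B\setminus K)=o(\mu(B))$, the proof is complete.
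\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bap}, and of $(3)\Rightarrow(1)$ in Theorem \ref{thm:main}]
If $X$ is Euclidean or $N\le2$, then $p(X)=1$. So it suffices to show that $\free M$ has the $\lambda$-BAP.

First let $M$ be compact, and fix $\mu$ and $\theta$. For $\mu$-a.e.\ $x$, there are arbitrarily small $\rho$ with $\mu(B')\ge(1-4\theta)^{N+1}\mu(B)$. Indeed, at any other point $\mu(B(x,\rho))=O(\rho^{N+1})$, and such points form a $\mu$-null set. By the Vitali--Besicovitch covering theorem, there are finitely many disjoint balls $B_j$ of this kind, with radii $\rho_j\le1$, to which Proposition \ref{p:local} applies and whose union has measure at least $1-\theta$.

As in \eqref{eq:Delta}, choose a $C$-Lipschitz map $\Phi_0$ of finite rank with $\n{\Phi_0-\delta}_\infty\le\theta\min_j\rho_j$. Take $\omega_j:X\to[0,1]$, supported in $B_j$ and equal to $1$ near $B_j'$, with $\Lip(\omega_j)\le C/(\theta\rho_j)$. Put
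\[
\Phi=\Phi_0+\sum_j\omega_j(\Phi_{B_j}-\Phi_0).
\]
The summands are $C$-Lipschitz and have disjoint supports. Hence $\Lip(\Phi)\le C$, $\n{\Phi-\delta}_\infty\le C\theta$ and $\int\lip\Phi\dd\mu\le\lambda+C\theta$. Lemma \ref{l:criterion} gives the $\lambda$-BAP.

For general $M$, we may assume that $M$ is closed with base point $0$, and use a logarithmic cut-off as in \cite{gk,st}. Let $\omega(x)$ be $2-\log\n x/\log R$, truncated to $[0,1]$. The map $x\mapsto\omega(x)\delta(x)$ is $(1+1/\log R)$-Lipschitz, and takes values in the free space over the compact set $\{x\in M:\n x\le R^2\}$. As $R\to\infty$, its linearizations converge strongly to the identity, so the result follows from the compact case.
\end{proof}

The implication $(1)\Rightarrow(2)$ is trivial, so one implication remains.

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{thm:main}, and of Corollary \ref{cor}]
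By the parallelogram law, a non-Euclidean space of dimension at least $4$ has a non-Euclidean subspace of dimension $4$. So let $X$ be as in Section \ref{s:frameworks}. Take the objects of Proposition \ref{p:webs}, and identify $\Lambda$ with $\Z^2$. For rapidly increasing integers $L_n$, put $Q_n=\{0,\dots,L_n-1\}^2$,
\[
\iota_n(p)=2^{-n}e+p/L_n\qquad\text{and}\qquad M_n=\iota_n\big(P_n\cap(\Sigma+Q_n)\big).
\]
Let $M$ be the closure of $\bigcup_nM_n$, with base point in $M_1$. It is the union of the finite sets $M_n$ and a parallelogram in $V$, and $\free M$ has the BAP by Theorem \ref{thm:bap}. Write $M_{<m}=\bigcup_{n<m}M_n$.

For $b\in\B_m(z)$, define $f_b:M\to\R$ by
\[
f_b(\iota_n(p))=\xi_b\Pi(\iota_n(p))+g_b^n(p)/L_n\quad(n<m),\qquad f_b=\xi_b\Pi\ \text{ on }M\setminus M_{<m}.
\]
Fix $\ep>0$ with $\ep\sum_{b\in\B_m(z)}|b|\le\frac12\gamma E$ for all $m,z$. The set $M_n$ lies within $C/L_n$ of the plane $2^{-n}e+V\subseteq W$, and the bound on $g_b^n$ depends only on $n$. So, if the $L_n$ increase quickly enough, the sets $M_n$ are disjoint and, by (W4), the difference quotients of every $f_b$ between different sets $M_n$ are at most $w_b+\ep$. Using (W4) again within each $M_n$, we obtain
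\[
\Lip(f_b|_{M_{<m}})\le w_b+\ep\qquad\text{and}\qquad\Lip(f_b)\le C,
\]
with $C$ independent of $m$ and $b$.

Suppose that $\free M$ has the MAP, and let $\theta>0$. Since $\bigcup_m\free{M_{<m}}$ is dense, there are $m$ and a $(1+\theta)$-Lipschitz map $\Phi:M\to\free{M_{<m}}$ with $\n{\Phi-\delta}_\infty\le\theta$. For $\Psi:M\to\free M$, define
\[
\mathcal S(\Psi)=\frac1{L_m}\sum_{z\in Q_m}\ \sum_{b\in\B_m(z)}\big\langle\Psi(\iota_m(p_b'))-\Psi(\iota_m(p_b)),f_b\big\rangle,
\]
where we subtract from $f_b$ its value at the base point. By (W5),
\[
\mathcal S(\delta)=E\qquad\text{and}\qquad\mathcal S(\Phi)\le(1+\theta)(1-\tfrac12\gamma)E.
\]
Now collect the terms of $\mathcal S(\Psi)$ that involve a given point $\iota_m(p)$. By (W2) and (W3), they cancel unless $p$ is also an end of a bar in $\B_m(z)$ for some $z\notin Q_m$. At most $CL_m$ terms survive, so $|\mathcal S(\Phi-\delta)|\le C\theta$, with $C$ independent of $m$. For small $\theta$, this is a contradiction.
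\end{proof}

\section{The proof of Theorem \ref{thm:unbounded}}\label{s:unbounded}

We encode Proposition \ref{p:webs} in linear terms, amplify it by tensor powers, and then use Lemma \ref{l:labels} a second time.

\begin{lem}\label{l:tensor}
Let $0<\alpha<1$. There are a finite-dimensional normed space $V$ with $\dim V\ge2$, an invertible operator $u$ on $V$ with $\tr u=1$, finite-dimensional spaces $X_n$, $n\ge1$, containing $V$ isometrically, and operators $u_n:X_n\to V$ extending $u$, with the following property. For each $m$, there are finitely many $x_b\in X_m$ and $f_b^n\in X_n^*$, $n\ne m$, such that $f_b^n|_V$ is independent of $n$ and
\[
\sum_b\n{x_b}\le\alpha,\qquad\n{f_b^n}\le1,\qquad u_n=\sum_bf_b^n\otimes x_b\quad(n\ne m).
\]
\end{lem}

\begin{proof}
Injective tensor products respect subspaces, and taking $j$-th injective tensor powers of all the data replaces $\alpha$ by $\alpha^j$. So it suffices to treat a single $\alpha<1$.

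In the setting of Proposition \ref{p:webs}, consider the functions $f$ on $P_n$, modulo constants, for which there is $\xi\in V^*$ with $f(y+v)=f(y)+\xi(v)$ for all $y\in P_n$ and $v\in R_n\Lambda$. They form a finite-dimensional space under the Lipschitz norm. Let $X_n$ be its dual. By the Hahn--Banach theorem, $f\mapsto\xi$ maps the unit ball onto that of $V^*$, so $V\subseteq X_n$ isometrically.

Given $m$, let $b$ run through the families $\B_m(z)$ for one period of $z$, and put
\[
x_b=\frac{w_b}{ER_m^2}\big(\delta(p_b')-\delta(p_b)\big),\qquad f_b^n=\frac{\xi_b+g_b^n}{w_b}.
\]
Then $\sum\n{x_b}\le1-\gamma$ and $\n{f_b^n}\le1$. For $y,y'\in P_n$, the numbers $w_b(f_b^n(y')-f_b^n(y))$ form a periodic flow. So the image of $\delta(y')-\delta(y)$ under $\sum f_b^n\otimes x_b$ annihilates the periodic functions on $P_m$; that is, it lies in $V$. Testing it against $Y^*$, and using (W2) and (W3), shows that it equals $\tilde u(y'-y)$, where
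\[
\tilde u(y)=E^{-1}\sum_p\sigma(p)(y)\,p .
\]
The elements $\delta(y')-\delta(y)$ span $X_n$, so $u_n=\sum f_b^n\otimes x_b$ is independent of $m$ and extends $u=\tilde u|_V$. By (W2), $\tilde u$ maps $Y$ into $V$, so $\tr u=\tr\tilde u=1$.

Finally, write the identity of $V$ as a sum of two rank-one operators, and extend their functionals to each $X_n$ with the same norm. Adding these terms with a small weight $s>0$ and rescaling, we replace $u$ by the invertible operator $(u+sI)/(1+2s)$, and keep the sums $\sum\n{x_b}$ uniformly below $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Apply Lemma \ref{l:tensor} with $\alpha=1/(8\lambda)$, and identify $V$ with $\R^k$. Below, $C$ and the implied constants depend only on $V$ and $u$. The maps $\pi_i=u^{-1}u_i$ are projections of $X_i$ onto $V$, of norm at most $C$. Apply Lemma \ref{l:labels} with $d=k$, $r_0=\sqrt{2k}$ and a small $\eta$, and regard $\A$ as a set of positive integers.

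Let $X$ be the quotient of the $\ell_1$-sum of the $X_i$, $i\in\A$, that identifies their copies of $V$. It contains each $X_i$ isometrically. Operators on the $X_i$ that agree on $V$ combine to an operator on $X$ whose norm is the largest of their norms. In particular, the $\pi_i$ combine to a projection $\pi:X\to V$. Given $i\in\A$, take the data of Lemma \ref{l:tensor} with $m=i$, and use Hahn--Banach extensions on $X_i$. We obtain $f_b\in X^*$ and $x_b\in X_i$ with
\begin{equation}\label{eq:nuclear}
\n{f_b}\le1,\qquad\sum_b\n{x_b}\le\alpha,\qquad u\pi=\sum_bf_b\otimes x_b\ \text{ on }\sum_{j\ne i}X_j .
\end{equation}

Let $M_n\subseteq X\oplus_\infty\R$ consist of the points $((v+w)/L_n,2^{-n})$ such that, for some $z\in\{0,\dots,L_n-1\}^k$,
\[
v\in z+[0,1]^k,\qquad w\in\ker\pi_{c_n(z)},\qquad\n w\le\tau_n .
\]
The integers $L_n$ and the numbers $\tau_n\in(0,1)$ are chosen below. Let $M$ be the closure of $\bigcup_nM_n$, with base point in $M_1$, and put $M_{<m}=\bigcup_{n<m}M_n$.

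For $n<m$, apply Lemma \ref{l:labels} to the forms
\[
q_{ij}(x,v)=\frac{x_j(uv)_i-x_i(uv)_j}{k-1},
\]
obtaining functions $\psi_{ij}=-\psi_{ji}$. Let $H=(\sum_j\partial_{x_j}\psi_{ij})_{i=1}^k$. Then $\dv_xH=0$ and $|H|\le CC_n$. Also $D_vH=-(1-\chi)u+O(\eta)$, because $\sum_j\partial_{x_j}q_{ij}=(uv)_i$. For fixed $m$ and $x\in\R^k$, define $F_x:M\to X$ by
\[
F_x\big((v+w)/L_n,2^{-n}\big)=\big(v+u^{-1}H(x,v)+\chi(x,v)w\big)/L_n\qquad(n<m),
\]
and as the projection onto $X$ on the rest of $M$.

On the convex set $\{v+w:v\in V,\ w\in\ker\pi,\ \n w\le\tau_n\}$, the derivative of the numerator is $\chi I+O(\eta)+O(C_n\tau_n)$. Moreover, the numerator differs from $v+w$ by at most $CC_n+1$. So, choosing $\eta$ and then the $\tau_n$ small, and the $L_n$ large, we have $\Lip(F_x)\le2$ for all $m$ and $x$. Let $T_x:\free M\to X$ be the linearization of $F_x$ minus its value at the base point. It has two further properties. For finitely supported $\nu\in\free M$, the field $x\mapsto u\pi T_x\nu$ is divergence-free. And if $x\in z+[0,1]^k$ and $c_m(z)=i$, then $T_x$ maps $\free{M_{<m}}$ into $\sum_{j\ne i}X_j$, by Lemma \ref{l:labels}(1).

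Suppose that $\free M$ has the $\lambda$-BAP, and let $\theta>0$. There are $m$, a finite-dimensional space $F$ of finitely supported elements of $\free{M_{<m}}$, and a $2\lambda$-Lipschitz map $\Phi:M\to F$ with $\n{\Phi-\delta}_\infty\le\theta$. For $x\in[0,L_m]^k$, write $\tilde x=(x/L_m,2^{-m})$, and let $A(x):V\to F$ be the derivative of $x\mapsto L_m\Phi(\tilde x)$. The Lipschitz field
\[
Z(x)=L_m\,u\pi T_x\big(\Phi(\tilde x)-\delta(\tilde x)\big)
\]
satisfies $|Z|\le C\theta L_m$ and, by the first property, $\dv Z=\tr(u\pi T_xA(x))-1$ almost everywhere.

Consider a unit cube with label $i$. The operators $V\to F$ that extend to $X_i$ with norm at most $2\lambda$ form a compact convex set. By Rademacher's theorem, for a.e.\ small $w\in\ker\pi_i$, the derivative of $x\mapsto L_m\Phi((x+w)/L_m,2^{-m})$ lies in this set a.e.\ on the cube. As $w\to0$, these derivatives converge weak$^*$ to $A$. So, for a.e.\ $x$ in the cube, $A(x)$ has an extension $\tilde A:X_i\to F$ with $\n{\tilde A}\le2\lambda$. The operator $u\pi T_x\tilde A$ on $X_i$ has range in $V$, so \eqref{eq:nuclear} and the second property give
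\[
\tr(u\pi T_xA(x))=\tr(u\pi T_x\tilde A)=\sum_bf_b(T_x\tilde Ax_b)\le4\lambda\alpha=\tfrac12 .
\]
Thus $\dv Z\le-\frac12$ a.e.\ on $[0,L_m]^k$. The divergence theorem yields $\frac12\le C\theta$, which is false for small $\theta$.
\end{proof}

\end{document}
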